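\documentclass[12pt]{amsart}

\newcommand{\sm}{\setminus}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Om}{\Omega}
\renewcommand{\phi}{\varphi}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title{A short proof that two cones deform to hyperbolic surfaces in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shiffman and Zaidenberg proved that the union of two general cones of degrees at least $4$ in $\PP^3$ becomes Kobayashi hyperbolic under a general small deformation. We simplify the proof by fixing the direction of the deformation and moving one of the cones. A single count of parameters then replaces all the general position arguments. It also shows that the direction can be prescribed arbitrarily.
\end{abstract}

\maketitle

Rational and elliptic curves are absent from a very general surface of degree $d\ge5$ in $\PP^3$, by theorems of Clemens \cite{Cl} and Xu \cite{Xu}, and Kobayashi's conjecture predicts the same for all entire curves. Recent preprints obtain hyperbolicity on a nonempty Zariski open set of surfaces, for $d\ge18$ (Xie and Zhao \cite{XZ}) and then for all $d\ge5$ (Guo, Hou and Xie \cite{GHX}). The last result implies the theorem below, but it rests on a proof of the Green--Griffiths--Lang conjecture for surfaces. We make no use of it.

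Particular hyperbolic surfaces can be found by classical means. Octics were constructed by Duval and by Fujimoto \cite{Fu}, and later a sextic by Duval \cite{Du}. Shiffman and Zaidenberg \cite{ShZa2} reached every degree $d\ge8$ by applying their deformation method \cite{ShZa1} to a union of two cones.

Their proof has an analytic part, which we keep: a limit of Brody curves lies in a generator of one cone, and there the theorems of Hurwitz and Picard apply. The geometric part must supply three omitted points on every generator, and in \cite{ShZa2} it takes two stages. First the cones are chosen so as to restrict their tangencies; for quartics this is a condition on bitangents and flexes. Then the direction $X_\infty$ of the deformation is chosen. For this the double curve is viewed as a branched cover of $\PP^1$, its special fibers are set aside, and the other fibers are treated by Bertini's theorem and by perturbing an extremal $X_\infty$. The shorter accounts in \cite[\S4]{Za1} and \cite[\S3]{Za2} are sketches of the same argument, in which the general position facts are stated without proof.

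What is new here is to hold $X_\infty$ and one cone fixed, and to move the other cone. An intersection point on a generator can be lost by merging with another one or by falling on $X_\infty$. In either case it is no longer a free parameter, so the two cases need not be distinguished. Both stages are thus replaced by the inequality $1+2<4$, and no study of the double curve is needed. Counting parameters on an incidence variety is of course a standard technique. The closest instance we know is \cite[Proposition 1.2]{Za3}, on the transversal intersections of a general hypersurface with the generators of a single cone.

\medskip
A {\it cone\/} of degree $m$ with vertex $a\in\PP^3$ is the closure of the preimage of a plane curve of degree $m$, its {\it base}, under the projection from $a$. Its {\it generators\/} are the lines on it through $a$. Given cones $X'=\{f=0\}$ and $X''=\{g=0\}$ of degrees $m$ and $n$, and a surface $X_\infty=\{h=0\}$ of degree $m+n$ (not necessarily reduced), put
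$$X_t=\{fg+th=0\},\qquad t\in\C.$$
The word {\it general\/} always refers to a nonempty Zariski open set.

\medskip\noindent{\bf Theorem} (Shiffman--Zaidenberg \cite{ShZa2}){\bf .}
{\it Let $X',X''\subset\PP^3$ be general cones of degrees $m,n\ge4$. If $X_\infty$ is a general surface of degree $m+n$, then $X_t$ is Kobayashi hyperbolic for all sufficiently small $t\ne0$.}

\medskip
We use three classical theorems. Derivatives are measured in the Fubini--Study metric.
\begin{itemize}
\item {\it Brody\/} (\cite{Br}; see \cite[\S3.6]{Ko} for singular spaces). A projective variety $Y$ that is not hyperbolic admits a holomorphic map $\phi:\C\to Y$ with $\sup\|\phi'\|=\|\phi'(0)\|=1$.
\item {\it Hurwitz.} A locally uniform limit of zero-free holomorphic functions on a disc is either zero-free or identically zero.
\item {\it Picard.} A holomorphic map from $\C$ to a compact Riemann surface of genus at least $2$, or to $\PP^1$ minus three points, is constant.
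\end{itemize}

\begin{proof}
All pairs of distinct points of $\PP^3$ are projectively equivalent, so we may fix the vertices $a\ne b$ of $X'$ and $X''$. Consider the triples $(X',X'',X_\infty)$ in which both cones have smooth bases and
$$b\notin X',\qquad a\notin X'',\qquad a,b\notin X_\infty.$$
They form a product $\Om=\Om'\times\Om''\times\Om_\infty$ of nonempty Zariski open subsets of projective spaces. A generator $L$ of $X'$ then misses $b$. Since it contains $a$, the sets $L\cap X''$ and $L\cap X_\infty$ are finite.

\medskip\noindent{\it Claim: The triples with the following property form a nonempty Zariski open subset of $\Om$.
\begin{itemize}
\item[$(*)$] Every generator of either cone meets the other cone in at least three distinct points outside $X_\infty$.
\end{itemize}}

\medskip\noindent{\it Proof of the claim:\/}
Let $B\subset\Om$ be the set of triples for which $(*)$ fails on some generator $L$ of $X'$. By symmetry and the irreducibility of $\Om$, it is enough to show that $B$ is a proper closed subset. Failure on $L$ means that the $n$ points of the divisor $X''\cdot L$ can be numbered so that
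\begin{equation}\label{bad}
X''\cdot L=x_1+\dots+x_n,\qquad
x_3,\dots,x_n\in(L\cap X_\infty)\cup\{x_1,x_2\}.
\end{equation}
Together with $a\in L\subset X'$, these conditions define a Zariski closed subset $I$ of $\Om\times G\times(\PP^3)^n$, where $G$ is the Grassmannian of lines. The image of $I$ in $\Om$ is $B$, which is therefore closed.

Now fix $X'$ and $X_\infty$. The generator $L$ depends on one parameter, and the points $x_1,x_2\in L$ on two more. By \eqref{bad}, only finitely many choices then remain for $x_3,\dots,x_n$. Once all these are chosen, \eqref{bad} prescribes the binary form $g|_L$ up to a scalar. This imposes $n$ independent linear conditions on $g$: the projection from $b$ identifies $L$ with a line in $\PP^2$, and each form in the $(n+1)$-dimensional space of degree $n$ forms on that line extends to $\PP^2$. Hence every fiber of $I\to\Om'\times\Om_\infty$ has dimension at most
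\begin{equation}\label{count}
1+2+(\dim\Om''-n)<\dim\Om''.
\end{equation}
It follows that $\dim B\le\dim I<\dim\Om$, and the claim is proved.

\medskip
The open set of the claim projects onto a nonempty Zariski open subset of $\Om'\times\Om''$. For each pair of cones in that subset, $(*)$ holds for general $X_\infty$. It remains to deduce hyperbolicity from $(*)$, and here we follow \cite{ShZa2}.

Assume that there are nonzero $t_k\to0$ with no $X_{t_k}$ hyperbolic, and take maps $\phi_k:\C\to X_{t_k}$ as in Brody's theorem. By Ascoli's theorem we may suppose that they converge locally uniformly to a holomorphic map $\phi:\C\to X'\cup X''$. It is nonconstant, because $\|\phi'(0)\|=1$. By the identity theorem its image lies in one cone, say $X'$. The composite of $\phi$ with the projection from $a$ extends holomorphically over the discrete set $\phi^{-1}(a)$. It maps $\C$ to the base of $X'$, which has genus $(m-1)(m-2)/2\ge3$, so it is constant. Thus $\phi(\C)$ lies in a generator $L$ of $X'$.

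The function $u=g^{m+n}/h^n$ is holomorphic on $\PP^3\sm X_\infty$, with zero set $X''\sm X_\infty$. It has no zero on $X_{t_k}\sm X_\infty$, where $fg=-t_kh\ne0$. Suppose that $\phi(w)\in X''\sm X_\infty$ for some $w\in\C$. On a small disc around $w$, the functions $u\circ\phi_k$ are defined and zero-free for large $k$, while their limit $u\circ\phi$ vanishes at $w$. By Hurwitz's theorem $\phi$ maps this disc into the finite set $L\cap X''$, which is impossible for a nonconstant map.

So $\phi:\C\to L\cong\PP^1$ omits $(L\cap X'')\sm X_\infty$. By $(*)$ this set has at least three points, contrary to Picard's theorem.
\end{proof}

\begin{rem}
The claim has two further consequences, neither of which is needed above.

(1) The bound \eqref{count}, and its analogue with the cones exchanged, hold for {\it every\/} $X_\infty\in\Om_\infty$. We may therefore start from any surface $X_\infty$ of degree $m+n$, even a multiple plane, and any two distinct points $a,b$ outside it. General cones of degrees $m,n\ge4$ with these vertices satisfy $(*)$, so $X_t$ is hyperbolic for small $t\ne0$.

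(2) We also recover the explicit condition on the cones used in \cite{ShZa2}. It amounts to asking that $(X',X'')\in\Om'\times\Om''$ and that each generator of either cone meet the other cone in at least three distinct points. For such a pair, only finitely many planes through $a$ and $b$ are tangent to one of the cones along a generator, and each of these planes contains finitely many generators. Hence, with finitely many exceptions, a generator meets the other cone in at least four points. Choose a plane $H$ that misses $a$, $b$ and the points of $X'\cap X''$ on the exceptional generators. As $H$ meets each generator only once, $(*)$ holds for $X_\infty=(m+n)H$. By the openness in the claim it holds for general $X_\infty$, and the conclusion of the theorem follows for this pair. A similar passage from a union of planes to a general surface appears in \cite[Remark 1.3]{Za3}.
\end{rem}

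\end{document}
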